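\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\CL}{\mathcal{C}_{L}}
\newcommand{\Ck}{\mathcal{C}_{\kappa}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\cont}{\mathfrak{c}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Fixed points and selections for convex sublattices]{The lattices with the fixed point property\\ for convex sublattices}
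\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A lattice $T$ has the fixed point property for convex sublattices (CLFPP) if each order preserving map $f$ from $T$ to the lattice of its nonempty convex sublattices satisfies $x\in f(x)$ for some $x$. We prove that this holds exactly when $T$ is complete and the power set $\Pow(\omega)$ does not order embed in $T$, as conjectured by Duffus, Laflamme, Pouzet and Woodrow. Convexity can be dropped, and $\omega$ can be replaced by any infinite regular cardinal $\kappa$: a complete lattice omits $\Pow(\kappa)$ if and only if every ascending map whose values are closed under joins and meets of fewer than $\kappa$ elements has a fixed point. We also compare CLFPP with the selection property for convex sublattices. They are equivalent for complete lattices which satisfy both infinite distributive laws or have a countable dense subset. They are not equivalent in general: a distributive lattice of size $\aleph_1$ can have CLFPP and a quotient which is not a retract.
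\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Tarski \cite{tarski} and Davis \cite{davis}, a lattice is complete if and only if each of its order preserving self-maps has a fixed point. This paper gives the corresponding characterization for multivalued maps $f$, where a \emph{fixed point} is an element $x$ with $x\in f(x)$.

Let $T$ be a lattice. For nonempty $A,B\subseteq T$, write $A\leq B$ if each element of $A$ has an upper bound in $B$ and each element of $B$ has a lower bound in $A$. This relation, \emph{bi-domination}, turns the set $\CL(T)$ of nonempty convex sublattices of $T$ into a lattice. Duffus, Laflamme, Pouzet and Woodrow \cite{DLPW} introduced two properties. The lattice $T$ has \emph{CLFPP} if every order preserving $f:T\to\CL(T)$ has a fixed point. It has the selection property \emph{CLSP} if some order preserving $\varphi:\CL(T)\to T$ satisfies $\varphi(C)\in C$ for all $C$. For a complete lattice $T$ they proved
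\[
\text{CLSP}\ \Rightarrow\ \text{CLFPP}\ \Rightarrow\ \CL(T)\text{ is complete}\ \Leftrightarrow\ T\text{ omits }\Pow(\omega).
\]
Here $T$ \emph{omits} a poset if that poset has no order embedding into $T$. The equivalence on the right is their first main theorem, and builds on work of Pouzet and Rival \cite{PR83}. Their second main theorem reverses both implications when $T$ is the lattice $\mathcal I(P)$ of initial segments of a poset $P$. This leaves the following question.

\begin{question}
Can the two implications be reversed for every complete lattice?
\end{question}

For the second implication, a positive answer is put forward as a conjecture in \cite[Section 1]{DLPW}. We prove it for a larger class of maps. Write $A\sqsubseteq B$ if $a\wedge b\in A$ and $a\vee b\in B$ for all $a\in A$ and $b\in B$. Following Veinott, call a map $f$ from $T$ to the nonempty subsets of $T$ \emph{ascending} if $x\leq y$ implies $f(x)\sqsubseteq f(y)$. The values of such a map are sublattices, and the ascending maps with convex values are precisely the order preserving maps into $\CL(T)$.

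\begin{maintheorem}\label{main1}
For a lattice $T$, the following are equivalent:
\begin{enumerate}[(i)]
\item every ascending map on $T$ has a fixed point;
\item $T$ has CLFPP;
\item $\CL(T)$ is a complete lattice;
\item $T$ is complete and omits $\Pow(\omega)$.
\end{enumerate}
\end{maintheorem}

The new implication is $(iv)\Rightarrow(i)$. The theorem answers Question 1.1 of \cite{DLPW}. It also shows that CLFPP passes to finite products, which is their Problem 5.1.

Earlier fixed point results are of two kinds. Some restrict the lattice so that an order preserving selection exists. This is how CLFPP is obtained in \cite{DLPW} for complete lattices which are countable, finite dimensional or well founded, the first two cases going back to \cite{PR84} and \cite{DRS}. Similarly, Kukushkin \cite{kukushkin} gives selections for ascending maps into sublattices of finite products of chains. Other results restrict the values. The theorem of Veinott and Zhou \cite{zhou} requires them to be \emph{subcomplete}, that is, closed under all nonempty joins and meets. Yu \cite[Theorems 1.8 and 2.7]{yu} weakens this requirement, but for an ascending map her hypotheses still give each value a least and a largest element.

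Our second result determines exactly how a restriction on the lattice compensates for a lack of closure of the values. Given an infinite regular cardinal $\kappa$, call a subset of a complete lattice $T$ \emph{$\kappa$-closed} if it contains the join and the meet, taken in $T$, of each of its nonempty subsets of size less than $\kappa$. Let $\Ck(T)$ be the subposet of $\CL(T)$ formed by its $\kappa$-closed members.

\begin{maintheorem}\label{main2}
For a complete lattice $T$ and an infinite regular cardinal $\kappa$, the following are equivalent:
\begin{enumerate}[(i)]
\item every ascending map on $T$ with $\kappa$-closed values has a fixed point;
\item every order preserving map from $T$ to $\Ck(T)$ has a fixed point;
\item $\Ck(T)$ is a complete lattice;
\item $T$ omits $\Pow(\kappa)$.
\end{enumerate}
\end{maintheorem}

The case $\kappa=\omega$ yields Main Theorem \ref{main1}. The case $\kappa>|T|$ yields the existence part of the Veinott--Zhou theorem.

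We next ask whether CLFPP implies CLSP. The two \emph{infinite distributive laws} are $x\wedge\bigvee Y=\bigvee_{y\in Y}(x\wedge y)$ and its dual. A subset $D$ of a complete lattice is \emph{dense} if every element is both a join and a meet of members of $D$.

\begin{maintheorem}\label{main3}
Let $T$ be a complete lattice which satisfies both infinite distributive laws or has a countable dense subset. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $T$ has CLSP;
\item $T$ has CLFPP;
\item $T$ omits $\Pow(\omega)$.
\end{enumerate}
\end{maintheorem}

Since $\mathcal I(P)$ satisfies both laws, this extends the second main theorem of \cite{DLPW}. Our proof does not need the structure theorem of \cite{ABCDT} on which that result rests. The last theorem shows that one law is not enough and that ``countable'' cannot be replaced by ``of size $\aleph_1$''. It also shows that the selection theorem for finite dimension does not extend to finite breadth.

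\begin{maintheorem}\label{main4}
CLFPP does not imply CLSP. More precisely:
\begin{enumerate}[(a)]
\item there is a complete distributive lattice $T$ of size $\aleph_1$, satisfying one infinite distributive law, which has CLFPP and omits one of its own lattice quotients;
\item there is a complete lattice of breadth at most $4$ which has CLFPP but not CLSP.
\end{enumerate}
\end{maintheorem}

The quotient in (a) is not a retract of $T$, so both parts of Problem 5.2 of \cite{DLPW} have a negative answer.

Section \ref{prelim} fixes notation. Main Theorems \ref{main1} and \ref{main2} are proved in Section \ref{fixed}, and Main Theorems \ref{main3} and \ref{main4} in Section \ref{selection}. Section \ref{conclusion} records what remains open.

\section{Preliminaries}\label{prelim}

We work in ZFC. Lattices and sublattices are nonempty, and $\kappa$ always denotes an infinite regular cardinal. The bounds of a complete lattice are $0=\bigvee\emptyset$ and $1=\bigwedge\emptyset$. We write $\dn A$ and $\up A$ for the initial and final segments generated by $A$, and $g[A]$ for the image of $A$ under a map $g$. Embeddings and retracts are those of ordered sets, while quotients are images under lattice homomorphisms. A lattice has \emph{breadth at most $n$} if it omits the power set of an $(n+1)$-element set.

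On $\CL(T)$ the relations $\leq$ and $\sqsubseteq$ coincide \cite[Proposition 4.1]{DLPW}. We say that a pair $(a,b)$ of elements of $T$ \emph{stabilizes} a set $S$ if
\[
y\vee a\in S\quad\text{and}\quad y\wedge b\in S\qquad\text{for all }y\in S.
\]
The following is immediate from the definitions.

\begin{fact}\label{stab}
\begin{enumerate}[(a)]
\item A pair $(a,b)$ stabilizes $C\in\CL(T)$ if and only if $a\in\dn C$ and $b\in\up C$.
\item If $f$ is ascending and $x'\leq x\leq x''$, then each pair in $f(x')\times f(x'')$ stabilizes $f(x)$.
\end{enumerate}
\end{fact}

We detect power sets by a standard device, a symmetric form of the test used in \cite{PR83} and \cite[Lemma 4.5]{DLPW}.

\begin{definition}
A family $(a_i,b_i)_{i\in I}$ of pairs of elements of a lattice is \emph{independent} if, for all $i,j\in I$, we have $a_i\leq b_j$ exactly when $i\neq j$.
\end{definition}

\begin{lemma}\label{indep}
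\begin{enumerate}[(a)]
\item $\Pow(I)$ embeds in a complete lattice if and only if that lattice has an independent family indexed by $I$.
\item A finite product of complete lattices omitting $\Pow(\omega)$ omits $\Pow(\omega)$.
\item A product of $n$ chains has breadth at most $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
An embedding $e$ of $\Pow(I)$ gives the independent family of pairs $(e(\{i\}),e(I\setminus\{i\}))$. Conversely, given an independent family, put $e(X):=\bigvee_{i\in X}a_i$. This map preserves order, and $e(X)\leq b_i$ if and only if $i\notin X$, so it is an embedding.

For an independent family in a product, colour each index $i$ by a coordinate in which $a_i\not\leq b_i$. Each colour class projects to an independent family in the corresponding factor. This gives (b). It also gives (c), since an independent family in a chain has at most one member.
\end{proof}

\section{Fixed points of ascending maps}\label{fixed}

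\subsection{A fixed point theorem}

Our argument takes limits only along independent families, so we ask the values to be closed only under such limits.

\begin{definition}
A sublattice $S$ of a complete lattice $T$ is \emph{tame} if, whenever every member of an independent family $(a_i,b_i)_{i\in I}$ in $T$ stabilizes $S$, so does the pair $(\bigvee_{i}a_i,\bigwedge_{i}b_i)$.
\end{definition}

\begin{lemma}\label{tame}
A sublattice $S$ of a complete lattice $T$ is tame in each of the following cases:
\begin{enumerate}[(a)]
\item $S$ is $\kappa$-closed and $T$ omits $\Pow(\kappa)$;
\item $S$ is subcomplete;
\item $S$ has finite breadth.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(a_i,b_i)_{i\in I}$ be an independent family of pairs stabilizing $S$, and let $y\in S$. We may assume $I\neq\emptyset$. Then $y\vee\bigvee_i a_i$ is the join of the elements $y\vee a_i$ of $S$, and dually. This proves (b), and also (a), where $|I|<\kappa$ by Lemma \ref{indep}.

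For (c) it suffices to show that $I$ is finite. For finite $J\subseteq I$ and $X\subseteq J$, the element
\[
e(X):=\Big(y\wedge\bigwedge_{i\in J}b_i\Big)\vee\bigvee_{i\in X}a_i
\]
belongs to $S$, and for $i\in J$ it lies below $b_i$ exactly when $i\notin X$. Thus $e$ embeds $\Pow(J)$ in $S$, and the breadth of $S$ bounds $|J|$.
\end{proof}

\begin{theorem}\label{key}
Every ascending map $f$ with tame values on a complete lattice $T$ has a fixed point. More precisely, if $c\in T$ is such that $(c,1)$ stabilizes $f(x)$ for every $x\geq c$, then $f$ has a fixed point in $\up c$.
\end{theorem}

The proof repeats Tarski's construction of a largest fixed point on smaller and smaller sets. Each failure adds a pair to an independent family.

\begin{proof}
The first assertion is the case $c=0$ of the second. Suppose that $f$ has no fixed point in $\up c$. We choose a pair $(a_\alpha,b_\alpha)$ for every ordinal $\alpha<|T|^+$ by recursion. The choices made before stage $\alpha$ determine the following objects:
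\begin{gather*}
p_\alpha:=c\vee\bigvee_{\beta<\alpha}a_\beta,\qquad
q_\alpha:=\bigwedge_{\beta<\alpha}b_\beta,\qquad
R_\alpha:=\{p_\alpha\vee w: w\leq q_\alpha\},\\
J_\alpha:=\{x\in T: p_\alpha\leq x,\text{ and }x\leq u_\beta\text{ for all }\beta<\alpha\},\\
Y_\alpha:=\{y\in R_\alpha: y\in f(x)\text{ for some }x\in J_\alpha\text{ with }x\leq y\},\qquad
u_\alpha:=\bigvee Y_\alpha.
\end{gather*}
The pair $(a_\alpha,b_\alpha)$ will satisfy:
\begin{enumerate}[(1)]
\item $a_\alpha\leq q_\alpha$, \ $p_\alpha\leq b_\alpha$ \ and \ $a_\alpha\not\leq b_\alpha$;
\item $p_{\alpha+1}\in Y_\alpha$;
\item $(a_\alpha,b_\alpha)$ stabilizes $f(x)$ for every $x\in J_{\alpha+1}$.
\end{enumerate}

Assume that (1)--(3) hold at all stages before $\alpha$. For $\beta<\gamma<\alpha$, condition (1) gives $a_\beta\leq p_\gamma\leq b_\gamma$ and $a_\gamma\leq q_\gamma\leq b_\beta$. Hence $(a_\beta,b_\beta)_{\beta<\alpha}$ is independent.

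\begin{claim}\label{c1}
If $x\in J_\alpha$, then $(p_\alpha,q_\alpha)$ stabilizes $f(x)$, and $f(x)\cap R_\alpha\neq\emptyset$.
\end{claim}

\noindent\emph{Proof of Claim \ref{c1}.}
For $\beta<\alpha$ we have $J_\alpha\subseteq J_{\beta+1}$, so $(a_\beta,b_\beta)$ stabilizes $f(x)$ by (3). Tameness and the hypothesis on $c$ give the first statement. Consequently $(y\wedge q_\alpha)\vee p_\alpha\in f(x)\cap R_\alpha$ for any $y\in f(x)$.\hfill$\diamond$

\begin{claim}\label{c2}
$u_\alpha\in J_\alpha$.
\end{claim}

\noindent\emph{Proof of Claim \ref{c2}.}
Let $\beta\leq\gamma\leq\alpha$. If $w\leq q_\gamma$, then
\[
p_\gamma\vee w=p_\beta\vee\Big(w\vee\bigvee_{\beta\leq\xi<\gamma}a_\xi\Big),
\]
and the term in parentheses is below $q_\beta$ by (1). So $R_\gamma\subseteq R_\beta$. As $J_\gamma\subseteq J_\beta$, it follows that $Y_\gamma\subseteq Y_\beta$ and $u_\gamma\leq u_\beta$.

Now let $\beta,\gamma<\alpha$ and $\delta:=\max(\beta,\gamma)$. By (2), $p_{\beta+1}\leq p_{\delta+1}\leq u_\delta\leq u_\gamma$. Taking the join over $\beta$ gives $p_\alpha\leq u_\gamma$. Thus $p_\alpha\in J_\alpha$; for $\alpha=0$ this is trivial. By Claim \ref{c1} there is $y\in f(p_\alpha)\cap R_\alpha$. Then $p_\alpha\leq y$, so $y\in Y_\alpha$ and $p_\alpha\leq u_\alpha$. We have already seen that $u_\alpha\leq u_\beta$ for $\beta<\alpha$.\hfill$\diamond$

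\medskip

By the two claims we may choose
\[
b_\alpha\in f(u_\alpha)\cap R_\alpha.
\]
If $u_\alpha\leq b_\alpha$, then $b_\alpha\in Y_\alpha$, so $b_\alpha=u_\alpha$ is a fixed point in $\up c$. This is excluded, so there is $y\in Y_\alpha$ with $y\not\leq b_\alpha$. Put
\[
a_\alpha:=y\wedge q_\alpha.
\]
Since $y\in R_\alpha$, we have $y=p_\alpha\vee a_\alpha=p_{\alpha+1}$, which is (2). Since $p_\alpha\leq b_\alpha$ and $y\not\leq b_\alpha$, we have $a_\alpha\not\leq b_\alpha$, and (1) holds.

For (3), take $x'\in J_\alpha$ with $x'\leq y$ and $y\in f(x')$. By Claim \ref{c1}, $a_\alpha\in f(x')$. Every $x\in J_{\alpha+1}$ satisfies $x'\leq y\leq x\leq u_\alpha$, and $b_\alpha\in f(u_\alpha)$. So (3) follows from Fact \ref{stab}(b).

The recursion thus produces an independent family indexed by $|T|^+$. This is impossible, because the elements $a_\alpha$ of an independent family are distinct.
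\end{proof}

With Lemma \ref{tame} we obtain a statement which puts no condition on the complete lattice.

\begin{corollary}
An ascending map on a complete lattice has a fixed point provided that each of its values is subcomplete or has finite breadth.
\end{corollary}

The set $\Fix(f)$ of fixed points need not have a least or a largest element: consider the constant map on $[0,1]$ whose value is the open interval $(0,1)$. The following substitute holds.

\begin{corollary}
Let $f$ and $g$ be ascending maps with tame values on a complete lattice. Then $\Fix(f)$ is up-directed and down-directed. If $f(x)\sqsubseteq g(x)$ for all $x$, then $\Fix(f)\leq\Fix(g)$.
\end{corollary}

\begin{proof}
If $c_0,c_1\in\Fix(f)$, Theorem \ref{key} applies to $f$ with $c=c_0\vee c_1$. Next suppose that $f(x)\sqsubseteq g(x)$ for all $x$. Let $c\in\Fix(f)$, $x\geq c$ and $y\in g(x)$, and choose $z\in f(x)$. Then $z\wedge y\in f(x)$, hence $c\vee(z\wedge y)\in f(x)$, and joining with $y$ gives $c\vee y\in g(x)$. So Theorem \ref{key} gives a fixed point of $g$ above $c$. The remaining statements follow by duality, since ``ascending'' and ``tame'' are self-dual notions.
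\end{proof}

\subsection{Completeness of the poset of $\kappa$-closed convex sublattices}

The candidate for a join in the next proof is the one used in \cite{DLPW} for $\kappa=\omega$. The point is to show that it is nonempty.

\begin{lemma}\label{complete}
If a complete lattice $T$ omits $\Pow(\kappa)$, then $\Ck(T)$ is a complete lattice.
\end{lemma}

\begin{proof}
Let $\mathcal A\subseteq\Ck(T)$, and let $\mathcal B$ be the set of its upper bounds in $\Ck(T)$. Put
\[
I:=\bigcap_{B\in\mathcal B}\dn B,\qquad F:=\bigcap_{A\in\mathcal A}\up A,
\]
an empty intersection being $T$. Then $I$ is an initial segment, closed under joins of fewer than $\kappa$ elements, which contains every $A\in\mathcal A$. The dual statement holds for $F$ and $\mathcal B$.

By Zorn's lemma there is a maximal independent set of pairs $(a_i,b_i)$ in $I\times F$. It has fewer than $\kappa$ members, so $p:=\bigvee_i a_i\in I$ and $q:=\bigwedge_i b_i\in F$. For all $a\in I$ and $b\in F$ we have $a\wedge q\leq b\vee p$, since otherwise the pair $(a\wedge q,b\vee p)$ could be added. Put $z:=\bigvee_{a\in I}(a\wedge q)$. If $a\in A\in\mathcal A$, then $a\wedge q\in A$ by Fact \ref{stab}(a), so $z\in\up A$. If $b\in B\in\mathcal B$, then $z\leq b\vee p\in B$. Hence $z\in Z:=I\cap F$, and $Z\in\Ck(T)$.

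For $A\in\mathcal A$ we have $Z\subseteq\up A$, and $a\vee z\in Z$ for all $a\in A$. Thus $A\leq Z$. Dually, $Z\leq B$ for all $B\in\mathcal B$. So $Z$ is the join of $\mathcal A$.
\end{proof}

\subsection{A map without a fixed point}

As in \cite{davis} and \cite{DLPW}, we obtain a fixed point free map from a gap. Here the gap can be written down explicitly.

\begin{example}\label{W}
Let $W:=(\kappa+1)^\kappa$ with the pointwise order. The map sending $x$ to $\{(\xi,\eta):\eta<x(\xi)\}$ embeds this complete lattice in $\Pow(\kappa\times\kappa)$, which is isomorphic to $\Pow(\kappa)$. For $g\in\kappa^\kappa$ and $\alpha<\kappa$, put
\begin{align*}
A_g&:=\{y\in W: y\leq g,\text{ and }y(\xi)\neq g(\xi)\text{ for fewer than $\kappa$ values of }\xi\},\\
B_\alpha&:=\{y\in W: y(\xi)<\kappa\text{ for }\xi\leq\alpha,\text{ and }y(\xi)=\kappa\text{ for }\xi>\alpha\}.
\end{align*}
Since $\kappa$ is regular, these sets belong to $\Ck(W)$. A coordinatewise check gives
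\[
A_g\sqsubseteq A_h\sqsubseteq B_\beta\sqsubseteq B_\alpha\qquad\text{whenever }g\leq h\text{ and }\alpha\leq\beta.
\]
For $x\in\kappa^\kappa$ put $f(x):=A_{x+1}$, where $1$ is added in every coordinate. For any other $x\in W$ put $f(x):=B_\alpha$, where $\alpha$ is least with $x(\alpha)=\kappa$. By the displayed relations, $f$ is order preserving. In the first case $x\notin\up f(x)$, and in the second $x\notin\dn f(x)$. Therefore $f$ has no fixed point, and
\begin{equation}\label{gap}
\bigcap_{g\in\kappa^\kappa}\up A_g\ \cap\ \bigcap_{\alpha<\kappa}\dn B_\alpha=\emptyset.\tag{$*$}
\end{equation}
\end{example}

\begin{lemma}\label{necessary}
If $\Pow(\kappa)$ embeds in a complete lattice $T$, then $\Ck(T)$ is not a complete lattice, and some order preserving map $T\to\Ck(T)$ has no fixed point.
\end{lemma}

\begin{proof}
Take an embedding $s:W\to T$ and put $r(t):=\bigvee\{x\in W:s(x)\leq t\}$. Then $r$ preserves order and $r\circ s$ is the identity. For $C\in\Ck(W)$ put $\widehat C:=\up s[C]\cap\dn s[C]$. Any set of fewer than $\kappa$ elements of $\widehat C$ lies in an interval $[s(y),s(z)]$ with $y,z\in C$, so $\widehat C\in\Ck(T)$. The map $C\mapsto\widehat C$ preserves order, and $r[\widehat C]\subseteq C$ because $C$ is convex.

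With $f$ as in Example \ref{W}, the map $t\mapsto\widehat{f(r(t))}$ preserves order. It has no fixed point $t$, since $r(t)$ would be a fixed point of $f$. Next, a join $Z$ of the sets $\widehat{A_g}$ would satisfy $\widehat{A_g}\leq Z\leq\widehat{B_\alpha}$ for all $g$ and $\alpha$. For $t\in Z$, the element $r(t)$ would then contradict \eqref{gap}.
\end{proof}

\begin{remark}
For $\kappa=\omega$, each $A_g$ is closed under all nonempty joins and each $B_\alpha$ has finite breadth. So Theorem \ref{key} fails if tameness is required for joins only.
\end{remark}

\subsection{Proofs of Main Theorems \ref{main1} and \ref{main2}}

\begin{proof}[Proof of Main Theorem \ref{main2}]
Lemma \ref{tame}(a) and Theorem \ref{key} give $(iv)\Rightarrow(i)$, and $(ii)$ is a special case of $(i)$. Lemma \ref{complete} gives $(iv)\Rightarrow(iii)$. By Lemma \ref{necessary}, each of $(ii)$ and $(iii)$ implies $(iv)$.
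\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1}]
Each of the four conditions makes $T$ complete. For $(i)$ and $(ii)$, apply the theorem of Davis \cite{davis} to maps whose values are singletons. For $(iii)$, given $X\subseteq T$, any element of the join of $\{\{x\}:x\in X\}$ in $\CL(T)$ is a join of $X$ in $T$. Now apply Main Theorem \ref{main2} with $\kappa=\omega$.
\end{proof}

Lemma \ref{indep}(b) now yields:

\begin{corollary}\label{product}
A product of finitely many lattices with CLFPP has CLFPP.
\end{corollary}

\section{The selection property}\label{selection}

\subsection{Sufficient conditions and a proof of Main Theorem \ref{main3}}

We first reduce the distributive case to sublattices of a cube.

\begin{lemma}\label{cube}
Let $T$ be a complete lattice which satisfies both infinite distributive laws and omits $\Pow(\omega)$. Then, for some ordinal $\mu$, there is an embedding of $T$ in $[0,1]^\mu$ which preserves all joins and meets.
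\end{lemma}

\begin{proof}
Call a closed interval \emph{proper} if it has at least two elements. We first show that each proper interval $J_0$ contains a proper interval which is a chain. If not, we can choose recursively incomparable $c_n,a_n\in J_n$ and put $J_{n+1}:=[c_n\wedge a_n,c_n]$. Let $b_n:=c_n\vee\bigvee_{m<n}a_m$. Then $a_m\leq b_n$ for $m\neq n$. For $m<n$ we have $a_n\wedge a_m\leq c_m\wedge a_m\leq c_n$, so distributivity gives $a_n\wedge b_n\leq c_n$. Hence $a_n\not\leq b_n$, and $(a_n,b_n)_{n<\omega}$ is independent, contrary to Lemma \ref{indep}.

It suffices to separate any two distinct elements $x,y$ by a map $T\to[0,1]$ preserving all joins and meets. Choose a proper interval $[u,v]\subseteq[x\wedge y,x\vee y]$ which is a chain. After shrinking it, we may assume that it has two elements or is densely ordered. In either case there is a map $\lambda:[u,v]\to[0,1]$ preserving all joins and meets, and in particular the bounds. In the dense case, choose a strictly increasing family $(e_r)$ strictly between $u$ and $v$, indexed by the rationals $r\in(0,1)$, and put
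\[
\lambda(t):=\sup\{r:e_r<t\}=\inf\{r:t<e_r\},
\]
computed in $[0,1]$. The first expression shows that joins are preserved, and the second that meets are.

By the two distributive laws, $t\mapsto\lambda((t\vee u)\wedge v)$ preserves all joins and meets of $T$. It sends $x\wedge y$ to $0$ and $x\vee y$ to $1$, so it separates $x$ from $y$.
\end{proof}

\begin{lemma}\label{cubeselect}
A subcomplete sublattice $T$ of $[0,1]^\mu$ which omits $\Pow(\omega)$ has CLSP.
\end{lemma}

\begin{proof}
For $C\in\CL(T)$ and $\xi<\mu$, let $\ell$ and $h$ be the infimum and supremum of $\{x(\xi):x\in C\}$. Put
\[
a:=\bigwedge\{x\in T: x(\xi)\geq(\ell+2h)/3\},\qquad
b:=\bigvee\{x\in T: x(\xi)\leq(2\ell+h)/3\},
\]
and let $H(C,\xi)$ be the interval $[a,a\vee b]$ of $T$. The set $C$ meets both displayed sets, and $b(\xi)\leq(2\ell+h)/3\leq(\ell+2h)/3\leq a(\xi)$. Moreover $\ell$ and $h$ are order preserving functions of $C$. Therefore:
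\begin{enumerate}[(1)]
\item $a\in\dn C$ and $b\in\up C$;
\item the $\xi$-th coordinate is constant on $H(C,\xi)$;
\item $C\subseteq H(C,\xi)$ if $\ell=h$, and $a\not\leq b$ if $\ell<h$;
\item $C\leq C'$ implies $H(C,\xi)\sqsubseteq H(C',\xi)$.
\end{enumerate}
Given $C$, define recursively for $\xi\leq\mu$
\[
C_\xi:=C\cap\bigcap_{\eta<\xi}H(C_\eta,\eta).
\]
For this to make sense, we must show that these sets are nonempty.

Suppose that $C_\eta\neq\emptyset$ for all $\eta<\xi$, and let $a_\eta,b_\eta$ be the elements defining $H_\eta:=H(C_\eta,\eta)$. If $\eta<\zeta<\xi$, then $C_\zeta\subseteq H_\eta$, so (1) gives
\begin{equation}\label{nested}
a_\eta\leq b_\zeta\qquad\text{and}\qquad a_\zeta\leq a_\eta\vee b_\eta.\tag{$**$}
\end{equation}
Let $E:=\{\eta<\xi:C_\eta\not\subseteq H_\eta\}$. Suppose that $E$ is infinite, and let $E'$ consist of its first $\omega$ elements. For $\zeta\in E'$ put
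\[
a'_\zeta:=a_\zeta\wedge\bigwedge\{b_\eta:\eta\in E',\ \eta<\zeta\}.
\]
By \eqref{nested}, $a'_\zeta\leq b_\eta$ for all $\eta\in E'\setminus\{\zeta\}$. Also by \eqref{nested}, $a_\zeta\leq b_\zeta\vee b_\eta$ for $\eta<\zeta$, so distributivity gives $a_\zeta\leq b_\zeta\vee a'_\zeta$. As $a_\zeta\not\leq b_\zeta$ by (3), we get $a'_\zeta\not\leq b_\zeta$. Thus $(a'_\zeta,b_\zeta)_{\zeta\in E'}$ is an infinite independent family, a contradiction. So $E$ is finite.

If $x\in C\setminus C_\xi$, the least $\eta$ with $x\notin H_\eta$ lies in $E$. Hence $C_\xi=C\cap\bigcap_{\eta\in E}H_\eta$. For $y\in C$, the element
\[
\Big(y\wedge\bigwedge_{\eta\in E}b_\eta\Big)\vee\bigvee_{\eta\in E}a_\eta
\]
belongs to $C$ by (1), and to each $H_\eta$ with $\eta\in E$ by \eqref{nested}. So $C_\xi\neq\emptyset$.

By (2), $C_\mu$ has a single element $\varphi(C)$, which belongs to $C$. The relation $\sqsubseteq$ is preserved by termwise intersections, as long as these are nonempty. So if $C\leq C'$, induction and (4) give $C_\xi\sqsubseteq C'_\xi$ for all $\xi\leq\mu$. In particular $\varphi(C)\leq\varphi(C')$.
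\end{proof}

The next proof uses the polynomials $(y\wedge q)\vee p$, as does the weaving argument for countable lattices in \cite[Section 4]{DLPW}. The additional difficulty is that a convex sublattice may miss the dense set.

\begin{lemma}\label{dense}
A complete lattice $T$ which has a countable dense subset $D$ and omits $\Pow(\omega)$ has CLSP.
\end{lemma}

\begin{proof}
We may assume that $D$ is a sublattice containing $0$ and $1$. Let $C\in\CL(T)$. We claim that, for some pair $(p,q)\in D^2$ stabilizing $C$, the map $\rho(y):=(y\wedge q)\vee p$ is constant on $C$.

Suppose not. Given pairs $(a_m,b_m)\in D^2$ stabilizing $C$, for $m<n$, put $p:=\bigvee_{m<n}a_m$ and $q:=\bigwedge_{m<n}b_m$. There are $y,z\in C$ with $\rho(y)\not\leq\rho(z)$, and hence $y\wedge q\not\leq\rho(z)$. By density, there are $a_n,b_n\in D$ with
\[
a_n\leq y\wedge q,\qquad \rho(z)\leq b_n,\qquad a_n\not\leq b_n.
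\]
The pair $(a_n,b_n)$ stabilizes $C$, since $y,\rho(z)\in C$. As $a_n\leq q$ and $p\leq b_n$, this recursion yields an infinite independent family. The claim follows.

Enumerate $D^2$ as $(p_n,q_n)_{n<\omega}$, allowing repetitions. Let $p_n^C$ be $p_n$ if $p_n\in\dn C$, and $0$ otherwise. Let $q_n^C$ be $q_n$ if $q_n\in\up C$, and $1$ otherwise. Put
\[
\rho_n^C(y):=(y\wedge q_n^C)\vee p_n^C,\qquad \sigma_n^C:=\rho_0^C\circ\rho_1^C\circ\dots\circ\rho_n^C.
\]
Each $\rho_n^C$ maps $C$ into $C$, so the sets $\sigma_n^C[C]$ form a decreasing sequence of nonempty subsets of $C$. By the claim, they are eventually equal to a singleton $\{\varphi(C)\}$.

If $C\leq C'$, then $p_n^C\leq p_n^{C'}$ and $q_n^C\leq q_n^{C'}$ for all $n$. Choose $y\in C$ and $y'\in C'$ with $y\leq y'$. For large $n$ we get $\varphi(C)=\sigma_n^C(y)\leq\sigma_n^{C'}(y')=\varphi(C')$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main3}]
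As observed in \cite{DLPW}, $(i)\Rightarrow(ii)$ follows by composing with a selection and applying Tarski's theorem. Main Theorem \ref{main1} gives $(ii)\Rightarrow(iii)$. Lemmas \ref{cube}, \ref{cubeselect} and \ref{dense} give $(iii)\Rightarrow(i)$.
\end{proof}

\subsection{Two examples and a proof of Main Theorem \ref{main4}}

\begin{example}\label{exA}
Let $K$ be the complete chain consisting of a strictly decreasing sequence $(k_\alpha)_{\alpha<\omega_1}$ and a least element $0$. For $x\in K^\omega$ put $\supp x:=\{n:x(n)\neq0\}$. Fix infinite sets $N_\alpha\subseteq\omega$, for $\alpha<\omega_1$, with pairwise finite intersections. Let $h_\alpha\in K^\omega$ have value $k_\alpha$ on $N_\alpha$ and $0$ elsewhere. For finite $E\subseteq\omega_1$ put $h_E:=\bigvee_{\alpha\in E}h_\alpha$.

Let $L$ be the set of those $x\in K^\omega$ for which there is a finite set $E$ such that $x\geq h_E$ and $x$ differs from $h_E$ in only finitely many coordinates. Necessarily $E$ is the set
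\[
E(x):=\{\alpha: N_\alpha\cap\supp x\text{ is infinite}\},
\]
which increases with $x$. Finally, let $T$ consist of $L$ and the largest element of $K^\omega$. Clearly $|T|=\aleph_1$.
\end{example}

\begin{claim}\label{A1}
$T$ is closed under finite joins and arbitrary meets of $K^\omega$, and it omits $\Pow(\omega)$.
\end{claim}

\begin{proof}
Closure under finite joins is clear. Let $y$ be the pointwise meet of a nonempty set $X\subseteq L$, and let $E:=\bigcap_{x\in X}E(x)$. Choose $x_1,\dots,x_m\in X$ with $E=E(x_1)\cap\dots\cap E(x_m)$. Then $h_E\leq y\leq x_1\wedge\dots\wedge x_m$. As the sets $N_\alpha$ have finite pairwise intersections, the last meet differs from $h_E$ in only finitely many coordinates. So $y\in L$.

Suppose that $e:\Pow(\omega)\to T$ is an embedding. It sends proper subsets of $\omega$ into $L$. Choose an infinite $X\subsetneq\omega$ with $|E(e(X))|$ least, and $Y\subseteq X$ with both $Y$ and $X\setminus Y$ infinite. Then $E(e(Y))=E(e(X))$, so $e(Y)$ and $e(X)$ differ in only finitely many coordinates. The interval $[e(Y),e(X)]$ therefore embeds in a finite power of $K$. But it contains a copy of $\Pow(\omega)$, contrary to Lemma \ref{indep}(c).
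\end{proof}

Since $K$ is a chain, $\supp:T\to\Pow(\omega)$ is a lattice homomorphism. Let $Q$ be its image. It contains every singleton and every $N_\alpha$.

\begin{claim}\label{A2}
$T$ omits its quotient $Q$.
\end{claim}

\begin{proof}
Suppose that $e:Q\to T$ is an embedding, and put $x_n:=e(\{n\})$. Choose $\delta<\omega_1$ such that all nonzero values of all the $x_n$ exceed $k_\delta$. For $y\in T$, let $y^\delta$ be obtained from $y$ by replacing each value $\leq k_\delta$ by $0$. Then $x_n\leq y$ if and only if $x_n\leq y^\delta$. Hence
\[
N_\alpha=\{n:x_n\leq e(N_\alpha)^\delta\}\qquad\text{for all }\alpha<\omega_1.
\]
For $y\in L$, the function $y^\delta$ takes values in the countable set $\{0\}\cup\{k_\alpha:\alpha<\delta\}$ and differs from $h_{E(y)\cap\delta}$ in only finitely many coordinates. So $\{y^\delta:y\in T\}$ is countable. This is impossible, as the $\aleph_1$ sets $N_\alpha$ are distinct.
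\end{proof}

The second example anticipates every possible selection by a diagonal argument on trees, in the manner of Shelah's black box constructions.

\begin{example}\label{exB}
Let $\cont:=2^{\aleph_0}$. Let $U_i$, for $i<\omega$, be disjoint copies of the tree of all sequences of length at most $\omega$ with entries in $\cont$, ordered by extension. Consider the sequences $(m_i,d_i)_{i<\omega}$ in which $m_i$ is a finite node of $U_i$ and $d_i\in\Z$. List them as $(m_i^\xi,d_i^\xi)_{i<\omega}$, for $\xi<\cont$, so that each occurs $\cont$ times. Let $t_i^\xi\in U_i$ be $m_i^\xi$ followed by the entry $\xi$. Call $\xi$ \emph{good} if
\begin{enumerate}[(1)]
\item all entries of all the nodes $m_i^\xi$ are less than $\xi$;
\item for each $\eta<\cont$ there is at most one $i$ with $t_i^\eta\leq m_i^\xi$.
\end{enumerate}
Let $P$ be the disjoint sum of the trees $U_i$, together with a new minimal element $p_\xi$ for each good $\xi$, where $p_\xi<t$ if and only if $t_i^\xi\leq t$ for some $i$.

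For $s\leq t$ in $P$, put $d(s,t):=d_i^\xi$ if $s=p_\xi$ and $t\in U_i$, and put $d(s,t):=0$ in all other cases. Then $d(s,v)=d(s,t)+d(t,v)$ whenever $s\leq t\leq v$. Let $\overline\Z:=\Z\cup\{-\infty,+\infty\}$, and order $P\times\overline\Z$ by
\[
(s,z)\leq(t,w)\quad\Longleftrightarrow\quad s\leq t\ \text{ and }\ z+d(s,t)\leq w.
\]
Let $T'$ be this poset with new bounds $0$ and $1$ added.
\end{example}

\begin{claim}\label{B1}
$T'$ is a complete lattice of breadth at most $4$.
\end{claim}

\begin{proof}
Let $\eta<\xi$ be good. By (1), $\xi$ is not an entry of $t_i^\eta$. So $t_i^\eta$ and $t_i^\xi$ can be comparable only if $t_i^\eta\leq m_i^\xi$, and by (2) this happens for at most one $i$. It follows that if $X\subseteq P$ has at least two elements and is bounded above, then all its upper bounds lie in a single tree $U_i$. Replacing each $p_\xi\in X$ by $t_i^\xi$ gives a chain in $U_i$ with the same upper bounds. Thus every nonempty subset of $P$ which is bounded above has a join.

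Consider a nonempty family of elements $(s_j,z_j)$. If the $s_j$ have a join $s$, then the family has the join $(s,\sup_j(z_j+d(s_j,s)))$. Otherwise its join is $1$. Hence $T'$ is a complete lattice.

Each closed interval $[s,t]$ of $P$ is a chain, and $(v,y)\mapsto(v,y+d(v,t))$ embeds the interval $[(s,z),(t,w)]$ in $[s,t]\times\overline\Z$. So a closed interval of $T'$ avoiding $0$ and $1$ has breadth at most $2$. If $e$ embedded the power set of $\{0,1,2,3,4\}$ in $T'$, then $[e(\{0\}),e(\{0,1,2,3\})]$ would be such an interval containing the power set of a three-element set.
\end{proof}

\begin{claim}\label{B2}
$T'$ does not have CLSP.
\end{claim}

\begin{proof}
The map $s\mapsto\{s\}\times\Z$ from $P$ to $\CL(T')$ preserves order. A selection would therefore give a map $\psi:P\to\Z$ with
\[
\psi(s)+d(s,t)\leq\psi(t)\qquad\text{whenever }s\leq t.
\]
In particular $\psi$ preserves order on each $U_i$. Call a finite node $m$ \emph{steady} if $\psi$ takes the value $\psi(m)$ on all finite extensions of $m$. Every finite node has a steady extension. Otherwise $\psi$ would increase strictly along an infinite chain of finite nodes, and could take no integer value at their union.

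We choose steady nodes $m_i\in U_i$ recursively. Let $E_i$ be the finite set of entries of $m_0,\dots,m_{i-1}$. Take for $m_i$ a nonempty steady node whose first entry differs from that of $t_i^\eta$ for every $\eta\in E_i$. If $j<i$ and $t_j^\eta\leq m_j$, then $\eta\in E_i$, and so $t_i^\eta\not\leq m_i$. Thus the nodes $m_i$ satisfy the requirement in (2).

Put $d_i:=\psi(m_i)+i$. Since $\cont$ has uncountable cofinality, the sequence $(m_i,d_i)_{i<\omega}$ is listed at some index $\xi$ exceeding all entries of the $m_i$. This $\xi$ is good, and for every $i$ we have
\[
\psi(p_\xi)+d_i\leq\psi(t_i^\xi)=\psi(m_i).
\]
Hence $\psi(p_\xi)\leq-i$ for all $i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main4}]
By Claim \ref{A1}, the lattice $T$ of Example \ref{exA} is complete and inherits from $K^\omega$ the law $x\vee\bigwedge Y=\bigwedge_{y\in Y}(x\vee y)$. It has CLFPP by Main Theorem \ref{main1}, so Claim \ref{A2} gives (a). It does not have CLSP, since a selection applied to the fibres of $\supp$ would embed $Q$ in $T$. Part (b) follows from Claims \ref{B1} and \ref{B2} and Main Theorem \ref{main1}.
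\end{proof}

\section{Conclusion and further developments}\label{conclusion}

The table shows what can be said of a complete lattice omitting $\Pow(\omega)$ under various additional hypotheses. The middle column is Main Theorem \ref{main1}.

\begin{center}
\small
\begin{tabular}{|l|c|l|}\hline
{\bf Additional hypothesis} & {\bf CLFPP} & {\bf CLSP}\\ \hline
both infinite distributive laws & holds & holds: Main Theorem \ref{main3}\\ \hline
one infinite distributive law & holds & may fail: Example \ref{exA}\\ \hline
a countable dense subset & holds & holds: Main Theorem \ref{main3}\\ \hline
size $\aleph_1$ & holds & may fail: Example \ref{exA}\\ \hline
finite dimension & holds & holds: \cite{DRS,DLPW}\\ \hline
finite breadth & holds & may fail: Example \ref{exB}\\ \hline
\end{tabular}
\end{center}

\medskip

Duffus, Laflamme and Pouzet \cite{DLP} earlier constructed a distributive lattice of size $\aleph_1$ without the selection property of Rival and Wille. That property concerns separable pregaps and holds in every complete lattice, so their example does not separate CLSP from CLFPP.

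Among complete lattices, CLFPP is characterized by a single omitted poset. We have not obtained a characterization of CLSP. By Lemma \ref{dense}, every complete lattice which has a countable dense subset and embeds in one of our two examples has CLSP. A list of obstructions must therefore include lattices without a countable dense subset.

\begin{problem}
Which complete lattices omitting $\Pow(\omega)$ have CLSP? In particular, does every complete modular lattice of finite breadth have CLSP?
\end{problem}

\end{document}
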